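# Conservation Laws as Quantitative Criteria for Neutron Star Migration Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

The migration of an unstable neutron star to the stable branch is a standard test of relativistic hydrodynamics codes, and it was recently extended to rotating stars. Its criteria for the shock-heated endpoint and for the rotation of the remnant are qualitative. We derive quantitative ones in general relativity for the $\Gamma=2$ gas used in the test.

For nonrotating remnants with $P/\rho\le1/7$ and any convectively stable entropy profile, we prove a sharp inequality between central density and binding energy. Unless energy leaves the system, the standard model must settle at least about 22% below the central density normally used as its reference. Near a turning point, at any spin, the thermal offset vanishes quadratically with the migration amplitude, and we bound its coefficient for nonrotating stars. Finally, at first order in spin and for any amplitude, we obtain the shear of the remnant's core in closed form and prove that axisymmetric motion cannot restore uniform rotation.

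## I. Introduction

Simulations of neutron-star mergers and stellar collapse must convert kinetic energy into heat correctly, and must not transport angular momentum spuriously. Few tests probe either property in a strong, dynamical gravitational field. One is the migration of an unstable star to a less dense configuration [1–5].

The outcome of this test is usually compared with the cold stable star of equal baryonic mass. That star has a smaller gravitational mass than the initial one, so it cannot be the endpoint of an energy-conserving evolution [2]. Shock-heated runs are reported to settle somewhat below it [1,3,4], but we know of no result stating how far below they must lie.

Rotating migrations were first studied in axisymmetry [4,6], where a small amount of differential rotation was seen to develop [6]. Petit, Font and Stergioulas [7] evolved uniformly rotating models in three dimensions and proposed a qualitative benchmark. They found that shock heating lowers the final central density by a nearly constant $0.4\times10^{-3}$ along a sequence of fixed angular momentum, and that it raises the quasi-radial frequency of the model examined. They also found the remnant to rotate uniformly to about 10%.

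Here we determine what the field equations require of these observables. We obtain (i) a sharp finite-amplitude bound on the central density of a hot remnant; (ii) the thermal shifts of density and frequency near the turning point; and (iii) the central rotation law of a slowly rotating remnant, with a proof that it is not uniform.

Our tools are classical. They are the first law for relativistic stars and its integrability condition [8,9], the radial perturbation equations [10], the slow-rotation formalism [11,12], and the advection of specific angular momentum. The last has served before as a code diagnostic [13,14] and in the study of expanding surface layers [15]. Inequalities are known for the binding energy of polytropes [16] and for pressure profiles [17], but they do not compare a stratified star with the cold sequence.

Section II sets out the equations, Sec. III states and derives the results, and Sec. IV collects the criteria and their limitations. We use $G=c=M_\odot=1$. We report no simulations: all numbers follow from our formulas and published data.

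## II. Mathematical Framework

### A. Equation of State and Reference Models

With $\Gamma=\Gamma_{\rm th}=2$, the hybrid equation of state (EoS) of Ref. [7] is the ideal gas

$$P=\rho e=K\rho^2,\qquad \epsilon=\rho(1+e),\qquad h=1+2e. \tag{1}$$

Here $\rho$, $e$, $\epsilon$ and $h$ are the rest-mass density, specific internal energy, energy density and specific enthalpy. The heat absorbed per unit mass is $e\,d\ln K$. Initially $K=K_0=100$, and shocks can only raise it. The cold EoS enforces $K=K_0$.

We write $M$, $M_0$ and $B=M_0-M$ for the gravitational mass, baryonic mass and binding energy. By scale invariance, an isentropic static star has

$$M_0=\sqrt{K/K_0}\;M_0^{\rm cold}(K\rho_c/K_0), \tag{2}$$

and likewise for $B$.

**Table I.** Published cold, nonrotating models. $R$ is the areal radius.

| Model | $10^3\rho_c$ | $M$ | $M_0$ | $R$ |
|---|---|---|---|---|
| BU0 [18] | 1.28 | 1.400 | 1.506 | 9.59 |
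| SS [2] | 1.346 | 1.424 | 1.535 | |
| Turning point [19] | 3.18 | 1.637 | 1.80 | 7.63 |
| C1 [7] | 4.70 | 1.597 | 1.744 | 6.812 |
| SU [1,2] | 8.00 | 1.447 | 1.535 | |

### B. Static Configurations

Let $r$ be the areal radius, $\alpha$ the lapse, $m$ the enclosed gravitational mass, $a$ the enclosed baryonic mass, and $y=\sqrt{1-2m/r}$. The Tolman–Oppenheimer–Volkoff (TOV) equations are

$$\partial_a r=\frac{y}{4\pi r^2\rho},\qquad \partial_a m=(1+e)y,\qquad \partial_aP=-\frac{h(m+4\pi r^3P)}{4\pi r^4y}, \tag{3}$$

with $d\ln\alpha=-dP/(\rho h)$. A prime denotes $d/dr$. With $\epsilon_m=3m/(4\pi r^3)$, define

$$g=\frac{r\alpha'}{\alpha},\quad p=\frac eh,\quad s=\frac{3P}{\epsilon_m+3P},\quad \sigma=\frac sp,\quad E=3-\sigma-2s=\frac{3(\epsilon_m-\epsilon)}{\epsilon_m+3P}.$$

For any entropy profile, Eqs. (3) give

$$rg'=g[2-E+g(\sigma-2)],\qquad rs'=sE-\sigma g(1-s). \tag{4}$$

Where $K$ is constant, $h\alpha$ is constant and

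$$rp'=-\tfrac12g(1-2p),\qquad 1-2p=1/h. \tag{5}$$

At the surface $\alpha=\mu\equiv\sqrt{1-2M/R}$ and $g=g_s$, with $1+2g_s=\mu^{-2}$.

Equation (4) implies $rg'\ge-g(1+2g)$. Hence $(1+2g)\alpha^2$ and $rg/(1+2g)$ are nondecreasing, and their surface values are $1$ and $M$. Since also $y^{-2}=1+2(1-s)g$,

$$y^{-2}\le1+2g\le\alpha^{-2},\qquad r\le M(1+2g)/g. \tag{6}$$

A star is convectively stable if $K$ is nondecreasing outward. Then $\epsilon$ decreases outward, so $E\ge0$ and $\sigma\le3/(1+2p)$.

### C. Response of an Envelope to Heating

Let $\Delta$ denote a variation at fixed $a$. Varying Eqs. (3), and using $\Delta e=e\,\Delta\ln K-P\Delta(1/\rho)$ and $\partial_a\ln(\alpha/y)=h/(ry)$, gives

$$\partial_a\!\left[\frac\alpha y\left(\Delta m+4\pi r^2P\Delta r\right)\right]=\alpha e\,\Delta\ln K. \tag{7}$$

Along the cold sequence this yields $dM=\mu\,dM_0$. Thus $B^{\rm cold}$ increases with $M_0^{\rm cold}$ on the stable branch.

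Now take an isentropic envelope of baryonic mass $N$, extending from base values $(r_b,m_b,P_b)$ to the surface. Integrating Eq. (7),

$$dM=\mu\,dN+U\,d\ln K+\frac{\alpha_b}{y_b}\left(dm_b+4\pi r_b^2P_b\,dr_b\right),\qquad U=\int\alpha e\,da. \tag{8}$$

We use two variations. A dot denotes $\partial/\partial\ln K$ at fixed base values. The symbol $\delta$ denotes a decrease of $R$ at fixed $M$, $N$ and $K$.

Both annihilate $dm_b+4\pi r_b^2P_b\,dr_b$. The exterior derivative of Eq. (8), evaluated on the pair, therefore reduces to $\dot N\,\delta\mu+\delta U=0$.

Put $\zeta=-\delta r/r$ and $\chi=\delta\ln p$ at fixed $a$. We have $\delta\ln\mu=-g_s\zeta_s$ and $\alpha e=\mu p$, so

$$\dot N=\frac{U\langle w\rangle}{\mu g_s\zeta_s},\qquad \dot M=\mu\dot N+U,\qquad w\equiv\delta\ln(\alpha e)=\chi-g_s\zeta_s. \tag{9}$$

The average is weighted by $\alpha e\,da$.

To find $\chi$, vary Eqs. (3) using $\delta m=4\pi r^3P\zeta$, $\delta\ln y=-g\zeta$ and $\delta\ln\rho=h\chi$. The result is the zero-frequency radial system [10],

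$$r\zeta'=h\chi-(3-g)\zeta,\qquad r\chi'=\frac gp\left[(1-s)\chi-\frac{4+g-2s}{2h}\,\zeta\right]. \tag{10}$$

Regularity at the surface requires $\chi_s=(2+g_s/2)\zeta_s$. By Eqs. (4), (5) and (10), $\lambda=r\zeta'/\zeta$ obeys

$$r\lambda'=\frac gp\left[V+(1-p-s)\lambda\right]-\lambda(3-g+\lambda), \tag{11}$$

$$V=1-4p-s+2sp-g\left(\tfrac32+p-2s\right),$$

with surface value $\lambda_s=\tfrac32g_s-1$.

### D. Transport of Angular Momentum

In axisymmetry the currents $\rho u^\mu$ and $\rho ju^\mu$ are conserved for both EoS, where $j=hu_\phi$. So $j$ is advected, and the jump conditions make it continuous across shocks. Every moment

$$I_n=\int j^n\,dM_0 \tag{12}$$

is therefore constant in a piecewise smooth flow, at any spin [13].

To first order in the angular momentum $J$, the radial motion is that of the nonrotating star. An initially rigid star then keeps $j=\ell(a)\sin^2\theta$, with $\ell(a)$ independent of time. In polar-areal coordinates, the definition of $j$ and the momentum constraint [11,12] give

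$$\Omega=\omega+\frac{\alpha\,\ell}{hWr^2},\qquad \omega=\int_r^\infty\frac{4\alpha}{y\,r^4}\left(\int_0^{a(r)}\ell\,da\right)dr. \tag{13}$$

Here $W$ is the Lorentz factor and $\omega$ the frame-dragging frequency.

## III. Results

We first bound the endpoint of a large migration. We then turn to the neighborhood of the turning point, and finally to the rotation profile.

### A. Endpoint of a finite-amplitude migration

**Result 1.** *Consider a static star whose $K\ge K_0$ is bounded, piecewise smooth and nondecreasing outward. Suppose that $P/\rho\le1/7$ everywhere and $M\le\sqrt{K_0}/6$. Then*

$$M_0\ge M_0^{\rm cold}(\rho_c),\qquad B\ge B^{\rm cold}(\rho_c), \tag{14}$$

*with equality only for the cold star.*

The mass condition holds for every remnant of a cold nonrotating star, since $1.637<10/6$. The condition on $P/\rho$ admits model SS. It is automatic wherever $\alpha\ge7/9$, because $d(h\alpha)=\alpha e\,d\ln K\ge0$ implies $h\alpha<1$.

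For the proof, regard $K$ as a function of pressure. Let $S_\tau$ be the TOV star with the same $P_c$ and with entropy function $\min(K(P),\tau)$. As $\tau$ rises from $K_c$ to $\max K$, this family runs from an isentropic star to the given one. Each increment of $\tau$ heats an isentropic envelope at fixed base values, so Eq. (9) applies.

Every $S_\tau$ is convectively stable and has $p\le1/9$. Each also has finite radius. Otherwise Eq. (5) would give $p\ge m/(2h_br)$ in the envelope, hence $m'\ge{\rm const}\times rm$, which is incompatible with $2m<r$.

#### 1. A bound on the gravitational field

Set $\Pi=P+\tfrac12(\epsilon_m+P)g$. From Eq. (4),

$$\frac{2r\Pi'}{g}=-(\epsilon_m-\epsilon)-(\epsilon_m+P)E+g\left[(\epsilon_m+P)(\sigma-2)-(\epsilon+P)\right].$$

Since $(\epsilon_m+P)\sigma\le3(\epsilon+P)$, the square bracket is at most $-2(\epsilon_m-\epsilon)$. Thus $\Pi\le P_c$. Wherever $g\le1$, Eq. (6) then gives

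$$P_c\ge\tfrac12(\epsilon_m+3P)g=\frac{3g^2y^2}{8\pi r^2}\ge\frac{3}{8\pi M^2}\,\frac{g^4}{(1+2g)^3}. \tag{15}$$

Now $P_c=e_c^2/K_c\le1/(49K_0)$. If the mass of $S_\tau$ is at most $\sqrt{K_0}/6$, then $8\pi P_cM^2/3<4.75\times10^{-3}$. At $g=5/12$ the last fraction in Eq. (15) exceeds $4.89\times10^{-3}$. As $g$ is continuous and vanishes at the center, $g<5/12$ everywhere.

#### 2. A bound on the envelope response

Let $\lambda_0=-\tfrac38(1-9p)$, which lies in $[-3/8,0]$. At the surface $\lambda<\lambda_0$.

Where $\lambda=\lambda_0$, the term $-\lambda(3-g+\lambda)$ in Eq. (11) is nonnegative. Using Eq. (5), $g<5/12$ and $p\le1/9$, we find there

$$\frac pg\,r(\lambda-\lambda_0)'\ge p\left(\frac{49}{48}-\frac{27}{4}p\right)+s\left(\frac5{24}-\frac{11}{8}p\right)>0.$$

At an outermost contact point this derivative would be nonpositive. Hence $\lambda<\lambda_0$ throughout the envelope.

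It follows that $d\ln\zeta/dp=-2h\lambda/g\ge\tfrac95(1-9p)$, and so $\zeta\ge(1+0.9p)\zeta_s$. Therefore

$$\frac{4+g-2s}{2h(1-s)}\,\zeta\ge2(1-2p)(1+0.9p)\,\zeta_s>1.7\,\zeta_s .$$

By Eq. (10), $\chi'<0$ wherever $\chi\le1.7\zeta_s$. Such a value would persist out to the surface, where $\chi_s>2\zeta_s$. Thus $\chi>1.7\zeta_s$ everywhere in the envelope.

#### 3. Integration along the family

Equation (9) now gives $\dot N>0$ and $\dot M>0$. It also gives

$$\dot B=(1-\mu)\dot N-U=\frac{(1-\mu)U}{\mu g_s}\left[\frac{\langle\chi\rangle}{\zeta_s}-\frac{1+\mu}{2\mu^2}\right]>0,$$

because $\mu^{-2}<11/6$ makes the last fraction smaller than $1.6$.

Lower $\tau$ from its maximum. The mass decreases as long as $g<5/12$, and Eq. (15) guarantees that bound with a margin. The mass condition therefore holds for the whole family.

So $M_0$ and $B$ are no smaller than for the isentropic star $S_{K_c}$. That star has $K_c\rho_c\le1/7$ and lies on the stable branch, where Eq. (2) increases with $K$. This proves Eq. (14) and its equality case. ∎

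#### 4. Application to the standard test

Suppose that a migration leaves such a remnant. The first inequality shows that any heating or mass loss puts $\rho_c$ below that of the cold star with the initial baryonic mass. Within our hypotheses, this proves criterion (iii) of Ref. [7].

The second inequality sets the size of the offset. Let $E_{\rm out}$ be the energy carried to infinity in excess of the rest mass of the ejecta. Conservation of energy and baryonic mass gives $B=B_i+E_{\rm out}$, whatever the ejected mass. Hence

$$\boxed{\,B^{\rm cold}(\rho_c)\le B_i+E_{\rm out}\,} \tag{16}$$

The bound is sharp: a cold core with marginally unbound ejecta attains it.

Model SU has $B_i=0.088$, while its usual reference SS has $B=0.111$. At BU0, Table I gives $B=0.106$. With $dB=(1-\mu)\,dM_0$ it also gives $d\ln B/d\ln\rho_c\simeq0.87$, a slope that tends to 1 in the Newtonian limit. Extrapolating to $B=0.088$ with these two slopes gives $10^3\rho_c=1.03$ and $1.06$. For $E_{\rm out}=0$, therefore,

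$$\rho_c\lesssim1.05\times10^{-3}, \tag{17}$$

which is about 22% below SS.

The extremal state has ejected a mass of about $0.023/(1-\mu)\simeq0.15$. This is comparable to the 10% that left the grid in Ref. [2]. Conversely, a remnant within 5% of the SS density requires $E_{\rm out}\gtrsim0.018$, about four fifths of the available energy.

### B. Thermal offset near the turning point

#### 1. Scaling law at arbitrary rotation

Let $z=\ln(\rho_c/\rho_*)$, where $\rho_*$ marks the turning point of a cold sequence. The sequence may be nonrotating, rigidly rotating at fixed $J$, or have a fixed distribution of $j$.

Let $\eta$ measure the amount of heating or ejection. As in the turning-point method [9], we assume that the states form a smooth family in $(z,\eta)$. For uniform heating, such a family follows from the cold equilibria by scaling. With $M$ and $M_0$ including any ejecta, the first law [8] reads

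$$dM=\Lambda\,dM_0+\Theta\,d\eta,\qquad\Theta>0. \tag{18}$$

For heating with a pattern $\ln(K/K_0)=\eta f$, where $f\ge0$, one has $\Theta=\int f\,(e/u^t)\,dM_0$. For marginally unbound ejecta of mass $\eta$ from a nonrotating star, $\Theta=1-\mu$.

We take the turning point to be nondegenerate: at the origin $\partial_zM_0=0$, $\partial_z^2M_0=-n<0$ and $\Lambda_z<0$.

**Result 2.** *Let $z_i>0$ be the initial star, $z_{\rm cold}<0$ the cold star with the same $M_0$, and $z_{\rm hot}<0$ the state with the same $M_0$ and $M$. Put $x=(z_i-z_{\rm cold})/2$ and $\bar w=\partial_z\ln\Theta$ at the origin. Then*

$$\boxed{\,\ln\frac{\rho_c^{\rm cold}}{\rho_c^{\rm hot}}=\frac23\,\bar w\,x^2+O(x^3)\,} \tag{19}$$

To prove this, take the exterior derivative of Eq. (18). At the origin it gives $\partial_\eta M_0=-\Theta_z/\Lambda_z$. Integrating Eq. (18), with coefficients evaluated at the origin,

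$$M-\Lambda M_0={\rm const}-\tfrac13n\Lambda_zz^3+\Theta\eta+O(z^4,z\eta,\eta^2).$$

The left side is the same for the initial and hot states, so $\eta$ is of third order. Equality of $M_0$ then gives $z_i=x+O(x^2)$ and $z_{\rm hot}=-x+O(x^2)$. The released energy is thus

$$\Theta\eta=-\tfrac23n\Lambda_zx^3+O(x^4).$$

Finally, equality of $M_0$ between the hot and cold states reads

$$nx\,(z_{\rm hot}-z_{\rm cold})[1+O(x)]+\eta\,\partial_\eta M_0=O(x^4).$$

On substitution, $n$ and $\Lambda_z$ cancel and Eq. (19) follows. ∎

For a nonrotating star, the squared fundamental frequency $f_F^2$ has a simple zero at $z=0$. Since $\eta=O(x^3)$,

$$\ln\frac{f_F^{\rm hot}}{f_F^{\rm cold}}=\frac12\ln\frac{z_{\rm hot}}{z_{\rm cold}}+O(x^2)=\frac13\bar w\,x+O(x^2). \tag{20}$$

#### 2. Bounds for an arbitrary heating pattern

At the nonrotating turning point, $\partial_z$ is the variation $\delta$ of Sec. II C. It is the nodeless fundamental mode, normalized to $\zeta_c=1/3$. The coefficient $\bar w$ is the average of $w=\chi-g_s\zeta_s$ over the deposited heat. From Table I, $h_c=1.636$ and $g_s=0.376$. The proof below uses only $h_c<1.64$ and $g_s<0.38$.

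**Result 3.** *Throughout the nonrotating turning-point star,*

$$(1.23-g_s)\,\zeta_s\le w\le0.94-g_s\zeta_s. \tag{21}$$

*Step 1: $E\le g/(2p)$.* We have $p<1/5$, $s<1/2$ and $\sigma\le3$. Equation (4) gives $dg/d\ln\alpha\le2+g$, so

$$g\le2(h_c/h-1)<1.28. \tag{22}$$

Put $v=g/p$ and $Z=v/2-E$. Near the center $E=\sigma v/10+O(r^4)$, so $Z>0$.

At a zero of $Z$, Eqs. (4) and (5) give $rv'=v(2+2sE-3g)$ and $rE'=-sv(1-E)$. Hence $rZ'=\tfrac12v(2+2s-3g)$ there.

At such a zero we also have $g=2pE\le6p$. If $g\ge2/3$, then $h\ge9/7$, and Eq. (22) gives $g<0.56$, a contradiction. So $Z'>0$ at every zero, and $Z$ stays positive.

*Step 2: $\lambda\le g/2$.* By Eq. (11), $D=\lambda-g/2$ satisfies

$$rD'=\frac{g}{2p}H+cD,\qquad c=\frac gp(1-p-s)-3+\frac g2-\lambda,$$

$$H=2-10p-3s+2sp-g\left(2-2s+\tfrac12p\right).$$

We claim that $H'>0$ wherever $H=0$. Step 1 gives $rs'\le-\sigma g(\tfrac12-s)$, and $-\partial_sH=3-2p-2g$ is positive. Dropping positive terms,

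$$\frac{rH'}g\ge(1-2p)(5-s)+2(1-s)(1+2g-2s)-\sigma\left(\tfrac12+3g+s-4sg\right)-s\left(\tfrac32+\tfrac12g-2s\right).$$

With $\sigma\le3$, the right side is at least $\tfrac{11}2-10p-\tfrac{23}2s+2sp-5g(1-s)$.

On $H=0$ we have $2g(1-s)\le2-10p-3s+2sp$. Together with $s\le3p$, this gives

$$rH'/g\ge\tfrac12+15p-4s-3sp\ge\tfrac12+3p(1-s)>0.$$

So $H$ can change sign only once, from negative to positive.

The integrating factor $\Phi=\exp(-\int c\,dr/r)$ vanishes as $r^3$ at the center and as $p^2$ at the surface. Thus $\Phi D$ vanishes at both ends, and its derivative has the sign of $H$. It follows that $D\le0$. Integrating $\lambda\le g/2$,

$$\zeta_sh^{-1/2}\le\zeta\le\tfrac13(h_c/h)^{1/2}. \tag{23}$$

*Step 3: the extrema of $\chi$.* Let $X=h\chi/\zeta=3-g+\lambda$. Step 2 gives $X\le3$, with equality at the center. At the surface and at interior extrema of $\chi$, Eq. (10) gives

$$X=2+\frac{g+2s}{2(1-s)}.$$

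Step 1 implies $g+2s\ge6p(1-s)$. So $X\ge2+3p$ at all these points, and by Eq. (23)

$$\min\chi\ge\min\left[(2+3p)h^{-3/2}\right]\zeta_s\ge1.23\,\zeta_s.$$

For the maximum, put $t=h-1$. We have $s/(1-s)\le\tfrac32t$, and Eq. (6) gives $g\le0.38+1.76t+0.88t^2$. For $t\le1/4$, therefore,

$$X\le2.19+2.665t+1.76t^2+0.66t^3\le2.19\,h^{3/2}.$$

For $t\ge1/4$ the same bound follows from $X\le3$. Equation (23) now gives $\max\chi\le0.73\sqrt{h_c}<0.94$. ∎

In particular $w>0$. Near the turning point, every heating pattern lowers the central density and raises the fundamental frequency.

Quadratic interpolation of $\ln R$ against $\ln\rho_c$ in Table I gives $\zeta_s\simeq0.28$. Equations (19) and (21) then yield

$$0.16\lesssim\lim_{x\to0}\;x^{-2}\ln\frac{\rho_c^{\rm cold}}{\rho_c^{\rm hot}}\lesssim0.56. \tag{24}$$

Table II lists four cases with closed-form coefficients. The entry for uniform heating uses the Komar identity $2U=M-\mu M_0$. The three heating patterns agree to a few percent, which suggests that the true range is much narrower than the one we have proved.

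**Table II.** The coefficient in Eq. (19) for nonrotating stars.

| Destination of the energy | $\bar w$ | Value |
|---|---|---|
| Heat near the center | $1/h_c-g_s\zeta_s$ | 0.51 |
| Heat near the surface | $(2-g_s/2)\zeta_s$ | 0.51 |
| Uniform entropy increase | $\mu g_s\zeta_s/(M/M_0-\mu)$ | 0.52 |
| Marginally unbound ejecta | $\mu g_s\zeta_s/(1-\mu)$ | 0.33 |

#### 3. Comparison with the reported offsets

By Result 2, a constant offset cannot persist toward the turning point. Model J1 of Ref. [7] starts at $\rho_c=3.88\times10^{-3}$ and has a reported offset of $0.37\times10^{-3}$, or 15%. These figures imply $\rho_c^{\rm cold}\simeq2.47\times10^{-3}$ and $x\simeq0.23$.

At this amplitude, the heating entries of Table II predict 1.8%, and the upper end of Eq. (24) allows about 3%. The reported value would need $\bar w\simeq4.8$.

This comparison is an estimate, since it applies leading-order, nonrotating coefficients to a star with $T/|W|=0.035$. A discrepancy of this size nevertheless suggests that numerical heating or mass loss dominates the J1 offset. Models J2 and J3 have $x\simeq0.6$ and $0.75$, too large for the expansion to be informative.

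### C. Rotation profile of the remnant

Write $(\rho_i,e_i)$ and $(\rho_f,e_f)$ for the initial and final central values. Let the radially settled remnant have $K=K_c[1+kr^2+o(r^2)]$, with $K_c\ge K_0$ and $k\ge0$. Define

$$F(e)=(1-2e)(1+6e).$$

**Result 4.** *At first order in $J$, and for any migration amplitude, an initially rigid star acquires the profile*

$$\Omega=\Omega_c-\kappa\,(\Omega_c-\omega_c)\,r^2+o(r^2),$$

$$\boxed{\,\kappa=\frac{2\pi}{15}\left[\frac{F(e_f)}{K_c}-\left(\frac{\rho_f}{\rho_i}\right)^{2/3}\frac{F(e_i)}{K_0}\right]+\left(p_c+\frac15\right)k\,} \tag{25}$$

*If $e_f<1/2$, and either $e_i\ge1/2$ or $K_c^2\rho_f<K_0^2\rho_i$, then $\kappa>0$. In that case no axisymmetric rearrangement of the retained matter makes the remnant rotate uniformly.*

Every cold remnant on the stable branch meets these conditions.

#### 1. Central shear

Let $\nu=\tfrac{2\pi}3\rho_c(1+4e_c)$. To relative order $r^2$, Eqs. (3) and (13) give

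$$\ln\frac\alpha{\alpha_c}=\nu r^2,\qquad \ln\frac h{h_c}=(p_ck-\nu)r^2,\qquad \omega=\omega_c-\frac{8\pi}5\rho_ch_c(\Omega_c-\omega_c)r^2,$$

$$a=\frac{4\pi}3\rho_cr^3\left[1+\frac35\left(\frac{4\pi}3\epsilon_c-\frac{\nu}{2p_c}-\frac k2\right)r^2\right].$$

Insert these in $\ell=hr^2(\Omega-\omega)/\alpha$ and eliminate $r$:

$$\ell\propto a^{2/3}\left\{1+\left[\frac{2\pi F(e_c)}{15K_c}+\left(p_c+\frac15\right)k-\kappa\right]\left(\frac{3a}{4\pi\rho_c}\right)^{2/3}+\dots\right\}. \tag{26}$$

The function $\ell(a)$ is conserved, and initially $k=\kappa=0$. Equating the coefficients before and after the migration gives Eq. (25).

For the sign, write $F(e)/(K\rho^{2/3})=(K^2\rho)^{-1/3}\psi(e)$, with $\psi=e^{-1/3}F$. The function $\psi$ is positive exactly when $e<1/2$, and

$$\frac{d\psi}{de}=-\tfrac13e^{-4/3}\left(1-8e+60e^2\right)<0.$$

If $e_i\ge1/2$, the square bracket in Eq. (25) is positive at once. If instead $K_c^2\rho_f<K_0^2\rho_i$, then $e_f<e_i$. Both $(K^2\rho)^{-1/3}$ and $\psi$ then increase in the migration, and $\psi(e_f)>0$, so the bracket is again positive.

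#### 2. Persistence of differential rotation

After a time of order $1/\Omega$, meridional flows can deform the profile of Eq. (13). They still preserve the moments in Eq. (12). For the initial shells, and for a rigidly rotating candidate remnant,

$$I_n=\int_0^1(1-\xi^2)^n\,d\xi\;\int\ell^n\,da .$$

A distribution of bounded support is fixed by its moments, so $\ell$ would have the same mass distribution in both.

In a rigid star with $J>0$, $\Omega-\omega$ is positive [11]. Thus $\ell$ vanishes only at the center and increases near it. The two functions $\ell(a)$ would then agree for small $a$. Equation (26) would force Eq. (25) to hold with $\kappa=0$, which contradicts the sign just found. ∎

For the cold EoS without mass loss, the conclusion extends to finite spin. Some normalized moment $I_n/J^n$ differs between the two rigid stars as $J\to0$, and by continuity it differs on an interval $0<J<J_0$. In that interval, no axisymmetric evolution can end exactly on the uniformly rotating sequence.

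For SU migrating to SS, $F(e_i)=-3.48$, $F(e_f)=1.321$ and $(\rho_f/\rho_i)^{2/3}=0.305$. Hence

$$\kappa\simeq1.0\times10^{-2},\qquad \kappa^{-1/2}\simeq10\,M_\odot\simeq15\ {\rm km}. \tag{27}$$

The core has a physical maximum of $\Omega$, with a curvature scale comparable to the stellar radius. This local statement does not conflict with the 10% uniformity seen in Ref. [7]. It shows that exact uniformity is the wrong target for a convergence test.

## IV. Conclusions

We have derived quantitative conditions on the remnant of a neutron-star migration from the field equations and conservation laws. They sharpen the benchmark of Ref. [7] to the following criteria, none of which needs a reference simulation.

(i) A settled nonrotating remnant that meets the hypotheses of Result 1 must satisfy Eq. (16). For the standard model this means $\rho_c\lesssim1.05\times10^{-3}$, unless a measured outflow of energy accounts for the difference.

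(ii) As the initial model approaches the turning point, the thermal offset must vanish as $x^2$. Without rotation, its coefficient must lie in the range of Eq. (24).

(iii) In the same nonrotating limit, the fundamental frequency must rise according to Eq. (20), with the same $\bar w$.

(iv) While the flow is axisymmetric, the moments $I_n$ must be conserved. At slow spin, the settled core must show the shear of Eq. (25) until meridional flows act. Relaxation to rigid rotation signals non-axisymmetric torques or numerical transport.

These results have limits. We have assumed that a remnant settles, and have not proved it. Results 1 and 3 concern nonrotating stars, and Result 1 requires $P/\rho\le1/7$. Result 2 holds at any spin, but only at leading order in amplitude and within a smooth family of equilibria. Result 4 holds at any amplitude, but only at slow spin. We have not solved the case in which amplitude and spin are both large.

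The most useful next steps are to evaluate $\bar w$ on rotating sequences and to repeat model J1 at several resolutions. If our estimate is right, its thermal offset will fall from 15% to a few percent as the grid is refined.
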